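\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\mathcal C_\omega}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Singular solutions in arbitrary cones]{Singular solutions of fully nonlinear elliptic equations in arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct and classify the positive solutions of fully nonlinear, positively homogeneous elliptic equations which vanish on the lateral boundary of a cone, assuming no regularity of the cone. Unless the boundary is negligible, there are exactly three solutions of polynomial growth, up to dilations and constant factors, and two of them are homogeneous. This extends theorems of Armstrong, Sirakov and Smart on $C^2$ cones. In contrast with the harmonic case, a growth condition is necessary, even for the maximum of three operators with constant coefficients. For classical solutions of Bellman equations, growth of order $\exp(C|\log|x||^2)$ may be allowed, and the exponent $2$ is optimal. We also prove a principle of positive singularities in rough domains, without dilation invariance.
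\end{abstract}
\maketitle

\section{Introduction and main results}

This article concerns positive solutions of uniformly elliptic, positively homogeneous equations such as
\begin{equation}\label{eq0}
F(D^2u)=0
\end{equation}
in a cone $\co:=\{x\in\R^n\setminus\{0\}: x/|x|\in\omega\}$, $n\ge2$, which vanish on the boundary except possibly at the vertex. Miller \cite{Mi} treated Pucci's equations in circular cones. For a $C^2$ domain $\omega\subset S^{n-1}$, Armstrong, Sirakov and Smart \cite[Theorems 1 and 2]{ASS} constructed two homogeneous solutions $\Psi^\pm$, and showed that their multiples are the only solutions which are suitably small at the vertex or at infinity. We determine what remains true when $\omega$ is an \emph{arbitrary} connected open subset of the sphere.

\medskip

The uniqueness proof in \cite{ASS} rests on the boundary Harnack inequality. For nondivergence equations this inequality is known in H\"older domains of exponent above $1/2$ (Bass and Burdzy \cite{BB}, De Silva and Savin \cite{DS}) and in uniform domains (Hara \cite{H}), but it fails for H\"older exponents below $1/2$ \cite{BB}. In the related setting of cylinders, Wang, Wang and Zhou \cite{WWZ} divided the positive solutions of certain fully nonlinear equations into three classes and showed that two of these are one-dimensional. For arbitrary cones, the closest result is due to Ancona \cite{A}: the positive harmonic functions vanishing on the lateral boundary are the combinations of two homogeneous ones. His proof uses the Martin representation and the product structure of the heat kernel, neither of which is available here. For the $p$-Laplacian, Gkikas and V\'eron \cite{GV} constructed homogeneous solutions in general cones and proved their uniqueness in Lipschitz ones.

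\medskip

As in \cite{ASS}, we consider viscosity solutions of the more general equation
\begin{equation}\label{eq}
F(D^2u,Du,x)=0
\end{equation}
in a domain $\Omega\subseteq\R^n\setminus\{0\}$. The hypotheses are \eqref{ellip}--\eqref{diff} below, together with the dilation invariance \eqref{scaling} whenever $\Omega=\co$.

Since boundary points may be irregular, we interpret the Dirichlet condition by approximation from within, in the spirit of Berestycki, Nirenberg and Varadhan \cite{BNV}. An \emph{annulus} is a set $A=\{r<|x|<R\}$ with $0<r<R<\infty$. A continuous function $u\ge0$ \emph{vanishes on the boundary in $A$} if, in $\Omega\cap A$, it is bounded and is the supremum of a family of nonnegative continuous subsolutions of \eqref{eq} which tend to zero at every point of $\partial\Omega\cap A$. It \emph{vanishes on the boundary} if this holds for every annulus. A nonnegative solution which vanishes continuously on $\partial\Omega\setminus\{0\}$ has this property. Conversely, by Proposition~\ref{KS}(ii), the property forces $u\to0$ at each point of $\partial\Omega\setminus\{0\}$ where $\R^n\setminus\Omega$ has positive upper density.

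We call the boundary \emph{negligible} if the constant $1$ vanishes on it. By the same proposition, this can happen only if $\R^n\setminus\Omega$ has measure zero. For the Laplacian it means that the boundary is polar. This degenerate case is treated in Remark~\ref{neg}.

\subsection{Existence and classification of singular solutions in cones}

\begin{thm}\label{exist}
Let $\omega\subset S^{n-1}$ be any domain such that the boundary of $\co$ is not negligible. There exist $\alpha^-<0<\alpha^+$ and positive solutions $\Psi^\pm$ of \eqref{eq} in $\co$ which vanish on the boundary and satisfy
\[
\Psi^\pm(x)=t^{\alpha^\pm}\Psi^\pm(tx)\quad\text{for all } t>0.
\]
Every positive homogeneous solution which vanishes on the boundary is a multiple of $\Psi^+$ or $\Psi^-$. Moreover, $\alpha^+$ is the largest and $\alpha^-$ the smallest $\alpha$ for which there is a positive continuous supersolution in $\co$, homogeneous of degree $-\alpha$.
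\end{thm}

We normalize by $\sup_\omega\Psi^\pm=1$. A function $u\ge0$ is \emph{tempered} if $u\le C(|x|^N+|x|^{-N})$ for some $C$ and $N$. The next theorem lists all tempered solutions, including those which are large both at the vertex and at infinity. The latter were not considered in \cite{ASS}.

\begin{thm}\label{class}
Let $\omega$ be as in Theorem~\ref{exist} and $\kappa:=-\alpha^-/(\alpha^+-\alpha^-)$. For all $a,b\ge0$ there is a solution $u_{a,b}$ of \eqref{eq} in $\co$ which vanishes on the boundary and satisfies, with $C=C(F,\omega)$,
\begin{equation}\label{uab}
0\le u_{a,b}-\max\{a\Psi^+,b\Psi^-\}\le Ca^{\kappa}b^{1-\kappa}.
\end{equation}
Every nonnegative tempered solution which vanishes on the boundary is one of the $u_{a,b}$. Those with $ab>0$ are multiples of dilates of $u_{1,1}$.
\end{thm}

In particular, such a solution is a multiple of $\Psi^+$ if it is $o(|x|^{-\alpha^-})$ at infinity, and of $\Psi^-$ if it is $o(|x|^{-\alpha^+})$ at the origin. By Lemma~\ref{domar}, temperedness is automatic if $\omega$ is a John domain or a H\"older domain of exponent above $1/2$, and so always if $n=2$. Thus Theorem~\ref{class} contains \cite[Theorem 2]{ASS}.

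Both theorems follow from a maximum principle for quotients, Proposition~\ref{key}, which replaces the boundary Harnack inequality. We prove uniqueness first, and deduce homogeneity from it.

\subsection{The growth hypothesis}

Neither \cite[Theorem 2]{ASS} nor Ancona's theorem assumes temperedness. One would therefore like to remove it from Theorem~\ref{class}, at least for \eqref{eq0}. This is impossible.

\begin{thm}\label{counter}
Let $n\ge3$ and
\begin{multline*}
F(D^2u)=-\max\{u_{11}+2u_{22}+3u_{33},\ 2u_{11}+3u_{22}+u_{33},\\
3u_{11}+u_{22}+2u_{33}\}-\sum_{i>3}u_{ii}.
\end{multline*}
There is a cone $\co$, which has an exterior cone at each boundary point, and a positive solution $u\in C(\overline{\co})$ of \eqref{eq0} in $\co$ with $u=0$ on all of $\partial\co$, which is not a multiple of $\Psi^-$.
\end{thm}

For Bellman operators we can identify the critical growth.

\begin{thm}\label{sharp}
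{\rm(i)} Let $F$ be concave in $(M,p)$, and let $\omega$ be any domain. If a nonnegative solution $u\in C^2(\co)$ of \eqref{eq} vanishes on the boundary and $u\le C\exp(C|\log|x||^2)$, then $u$ is tempered.

{\rm(ii)} For each $\ep>0$, this fails with $|\log|x||^{2+\ep}$ in place of $|\log|x||^2$, for some cone in $\R^3$ and some linear $F$.
\end{thm}

For concave $F=F(D^2u)$, the Evans--Krylov theorem makes the hypothesis $u\in C^2$ automatic. For operators which are not concave, we do not know how far temperedness can be relaxed.

\subsection{Behavior of solutions near singular boundary points}

Our method needs neither an exact cone nor dilation invariance. Let $k(x,y)$ be the quasihyperbolic distance in $\Omega$, that is, the distance for the length element $|dx|/\dist(x,\partial\Omega)$. We call $\Omega$ \emph{tight} if there are points $o_j\in\Omega$, $j\in\mathbb Z$, such that, with $A_j:=\{2^{j-1}<|x|<2^{j+1}\}$,
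\[
\sup_j k(o_j,o_{j+1})<\infty,\qquad
\lim_{s\to\infty}\sup_j 2^{-jn}\big|\{x\in\Omega\cap A_j:k(x,o_j)>s\}\big|=0.
\]
Every cone is tight, with $o_j=2^jo_0$, because $k$ is finite and dilation invariant. We always use these points in a cone. In a bounded domain one takes $o_j=o_0$ for $j>0$, and the condition concerns only a neighborhood of the origin.

\begin{thm}\label{picard}
Let $\Omega$ be a bounded tight domain with $|o_j|$ comparable to $2^j$ for $j\le0$, and let $F$ satisfy \eqref{ellip}--\eqref{diff}. There is a positive tempered solution $u_0$ of \eqref{eq} in $\Omega$ which vanishes on the boundary, and it is unique up to a factor. More generally, let $c_0\le c_1$, and let $u\ge c_0$ be a solution such that $(u-c_1)^+$ is tempered and vanishes on the boundary. Then, for some $t\ge0$,
\[
c_0\le u-tu_0\le c_1\quad\text{in }\Omega.
\]
\end{thm}

This applies whenever $\Omega$ is, near $0$, a bi-Lipschitz image of an arbitrary cone. It also applies at any boundary point of a bounded uniform domain, where temperedness is again automatic. In \cite[Theorem 5]{ASS}, uniqueness is proved for Lipschitz domains which are $C^2$-diffeomorphic near $0$ to a $C^2$ cone.

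\subsection{Organization of the article}
Section~\ref{prelim} contains the hypotheses and the maximum principles. Theorems~\ref{exist}, \ref{class} and \ref{picard} are proved in Sections~\ref{sing}, \ref{secclass} and \ref{secpic}. Theorem~\ref{sharp} is proved in Section~\ref{secsharp} and Theorem~\ref{counter} in Section~\ref{seccounter}, apart from a computation with barriers which is left to the appendix.

\section{Preliminaries}\label{prelim}

\subsection{Notation and hypotheses}
Subsolutions and supersolutions are continuous, and a subsolution satisfies $F\le0$. Nonnegative functions on $\Omega$ are extended by zero, and
\[
m_j(z):=\sup_{|x|=2^j}z.
\]
Let $\mathcal P^+(M)$ and $\mathcal P^-(M)$ be the supremum and infimum of $-\trace(AM)$ over $\lambda I\le A\le\Lambda I$, and put $\cL^\pm[u]:=\mathcal P^\pm(D^2u)\pm\mu|x|^{-1}|Du|$. Here $0<\lambda\le\Lambda$ and $\mu\ge0$. We assume that $F(M,p,x)$ is continuous for $x\in\Omega$, and that
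\begin{gather}
F(M,p,x)-F(N,q,x)\ge\mathcal P^-(M-N)-\mu|x|^{-1}|p-q|,\label{ellip}\\
F(tM,tp,x)=tF(M,p,x)\quad\text{for }t\ge0,\label{homog}\\
\cL^-[u-v]\le0\quad\text{wherever $u$ is a subsolution and $v$ a supersolution.}\label{diff}
\end{gather}
Condition \eqref{diff} is the form of the comparison principle used throughout \cite{ASS}, and we assume it in place of any regularity in $x$. It is automatic if $F=F(M)$ \cite[Theorem 5.3]{CC}, or if $|F(M,p,x)-F(M,p,y)|\le C(|M|+|p|)|x-y|$ locally in $\Omega$ \cite{IL}. In a cone we also assume that
\begin{equation}\label{scaling}
F(r^2M,rp,x)=r^2F(M,p,rx)\quad\text{for }r>0,
\end{equation}
so that dilates of solutions are solutions.

\subsection{Several known results}
We use the Krylov--Safonov estimates in the following form; see \cite[Chapter 4]{CC} and \cite{T}.

\begin{prop}\label{KS}
Let $z\ge0$ be continuous and satisfy $\cL^-[z]\le0$ in $B_{2r}(y)$, where $4r\le|y|$ or $\mu=0$.
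\begin{enumerate}
\item[(i)] For each $q>0$, $\ \sup_{B_r(y)}z\le C_q\big(r^{-n}\int_{B_{2r}(y)}z^q\big)^{1/q}$.
\item[(ii)] If $z=0$ on a fraction $c>0$ of $B_r(y)$, then $\sup_{B_r(y)}z\le\theta\sup_{B_{2r}(y)}z$, where $\theta=\theta(c)<1$.
\end{enumerate}
The constants also depend on $n,\lambda,\Lambda,\mu$.
\end{prop}

If $v\ge0$ and $\cL^-[v]\le0\le\cL^+[v]$ in $\Omega$, the Harnack inequality gives
\begin{equation}\label{harnack}
v(x)\le H_0^{1+k(x,y)}v(y)\quad\text{for }x,y\in\Omega,
\end{equation}
with $H_0=H_0(n,\lambda,\Lambda,\mu)>1$. By \eqref{diff}, this applies to a nonnegative difference of two solutions. We also use interior H\"older estimates, the weak and strong maximum principles, and the solvability of the Dirichlet problem in Lipschitz domains $D\subset\subset\Omega$ with continuous data \cite{CKLS}.

\subsection{The boundary condition}
For an annulus $A$, let $\cZ(A)$ be the set of bounded functions on $A$ which are suprema of families of nonnegative continuous solutions of $\cL^-\le0$ in $A$. We write $z\in\cZ$ if $z\in\cZ(A)$ for every $A$. Proposition~\ref{KS} and the weak maximum principle hold for these functions, since they can be applied to each member of the family. If $z\in\cZ$ and $c\ge0$, then $(z-c)^+\in\cZ$.

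A nonnegative continuous function which is a subsolution where it is positive is a subsolution everywhere. Hence \eqref{diff} gives, in each annulus:
\begin{equation}\label{inZ}
\begin{gathered}
\text{if $u$ vanishes on the boundary and $v\ge0$ is a supersolution,}\\
\text{then }(u-v)^+\in\cZ.
\end{gathered}
\end{equation}

\begin{lem}\label{compact}
Suppose that, for each annulus $A$ and compact $K\subset\Omega$ and all large $l$, the functions $u_l\ge0$ vanish on the boundary in $A$, are uniformly bounded in $A$, and solve \eqref{eq} near $K$. Then a subsequence converges locally uniformly in $\Omega$ to a solution $u$ which vanishes on the boundary, and $m_j(u_l)\to m_j(u)$ for every $j$.
\end{lem}
\begin{proof}
Interior estimates give a subsequence converging to a solution $u$. The functions $(u_l-u)^+\in\cZ(A)$ tend to zero boundedly and pointwise. By Proposition~\ref{KS}(i) they do so uniformly on each annulus, which gives the last assertion. Put $\ep_l:=\sup_A(u_l-u)^+$. Then $u$ is the supremum of the functions $(\underline u-\ep_l)^+$, where $l$ is large and $\underline u$ runs through the family associated with $u_l$.
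\end{proof}

\begin{lem}\label{nomax}
Suppose that the boundary is not negligible, that $u$ vanishes on it, and that $\sup u=m_0(u)$. Then $u\equiv0$.
\end{lem}
\begin{proof}
The upper semicontinuous envelope of $u\in\cZ$ satisfies $\cL^-\le0$ in $\R^n\setminus\{0\}$ \cite[Lemma 4.2]{CIL}, and attains its maximum on $\partial B_1$. It is therefore constant. Thus $u$ is constant in $\Omega$, and the constant must be zero.
\end{proof}

\subsection{Some maximum principles}
From here through Section~\ref{secpic}, $\Omega$ is tight. A \emph{weight} is a positive continuous function $v$ on $\Omega$ with two properties. First, $H^{-1}\le v(o_{j+1})/v(o_j)\le H$ for some $H$ and all $j$. Second, for each $\delta>0$ there is $C_\delta$ such that, for all $j$,
\[
C_\delta^{-1}v(o_j)\le v\le C_\delta v(o_j)\quad\text{in $\Omega\cap A_j$, outside a set of measure at most $\delta2^{jn}$.}
\]
By tightness, positive continuous functions satisfying \eqref{harnack} are weights, with uniform constants. In a cone, so is any positive continuous homogeneous function, with constants depending on the function.

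Proposition~\ref{KS}(i) with $q=1$ and the maximum principle give a constant $C_0$ such that, if $z\in\cZ(A)$ for an annulus $A\supset\overline A_j$, then
\begin{equation}\label{thin}
|\{z>0\}\cap A_j|\le\delta2^{jn}\quad\text{implies}\quad m_j(z)\le C_0\delta\max\{m_{j-1}(z),m_{j+1}(z)\}.
\end{equation}
As in \cite{BNV}, the part of $\Omega$ near the boundary will be controlled only through its small measure.

\begin{lem}\label{carleson}
If $z\in\cZ$ is tempered, $v$ is a weight and $z\le v$, then $m_j(z)\le Cv(o_j)$ for all $j$. The constant depends on $z$ only through its growth exponent.
\end{lem}
\begin{proof}
Choose $G\ge H$ so that $G^{-|i|}m_i(z)$ is bounded, and put $\delta:=(2C_0G)^{-1}$. Applying \eqref{thin} to $(z-C_\delta v(o_i))^+$ gives
\begin{equation}\label{recur}
m_i(z)\le C_\delta v(o_i)+(2G)^{-1}\max\{m_{i-1}(z),m_{i+1}(z)\}.
\end{equation}
Hence the finite number $Q:=\sup_iG^{-|i-j|}m_i(z)$ satisfies $Q\le C_\delta v(o_j)+Q/2$.
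\end{proof}

The next proposition is our main tool. Its proof adapts the iterations of \cite{BB,DS}, which we run across dyadic spheres instead of toward a point of the lateral boundary.

\begin{prop}\label{key}
Let $v$ be a weight, and let $z:\Omega\to\R$ satisfy $(z-sv)^+\in\cZ$ for all $s\ge0$. Suppose that $\ep>0$ and
\[
\liminf\big(m_j(z^+)-\ep v(o_j)\big)\le0\quad\text{both as $j\to-\infty$ and as $j\to+\infty$.}
\]
Then $z\le C\ep v$ in $\Omega$, with $C$ independent of $z$ and $\ep$.
\end{prop}
\begin{proof}
We may take $\ep=1$. It suffices to treat $z-\tau$ for each $\tau>0$. We may therefore assume that $m_j(z^+)\le v(o_j)$ for $j=a$ and $j=b$, where $-a$ and $b$ are arbitrarily large. Put $\delta:=(2C_0H)^{-1}$ and
\[
\ell_i:=2^{a-i}v(o_i),\qquad r_i:=2^{i-b}v(o_i).
\]
For integers $p<q$ and $s\ge0$, call $(p,q,s)$ \emph{good} if
\[
m_p((z-sv)^+)\le\ell_p\quad\text{and}\quad m_q((z-sv)^+)\le r_q.
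\]
The triple $(a,b,0)$ is good.

Suppose that $(p,q,s)$ is good, $q-p\ge2$ and $\ell_p\ge r_q$. By the maximum principle, $(z-sv)^+\le\ell_p$ in $\overline A_{p+1}$. Set
\[
s':=s+C_\delta\ell_p/v(o_{p+1})\le s+C_\delta H2^{a-p}.
\]
Then $(z-s'v)^+$ vanishes in $A_{p+1}$ outside a set of measure $\delta2^{(p+1)n}$. By \eqref{thin},
\[
m_{p+1}((z-s'v)^+)\le\ell_p/(2H)\le\ell_{p+1},
\]
so $(p+1,q,s')$ is good. If $\ell_p<r_q$, the symmetric argument gives a good triple $(p,q-1,s')$ with $s\le s'\le s+C_\delta H2^{q-b}$.

We repeat this until $q=p+1$. Each $j\in[a,b]$ occurs as $p$ or $q$ at some stage, and $s$ never exceeds $C:=4C_\delta H$. Thus $m_j((z-Cv)^+)\le\max\{\ell_j,r_j\}$. Letting $a\to-\infty$ and $b\to\infty$, we find that $(z-Cv)^+$ vanishes on every dyadic sphere, and hence everywhere.
\end{proof}

Finally, Domar's argument \cite{D} gives a condition under which temperedness is automatic.

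\begin{lem}\label{domar}
Suppose that there are $c>0$ and a summable sequence $r_i>0$ such that, for large $i$ and $|j|$, the set $\{x\in\Omega\cap A_j:k(x,o_j)>i\}$ fills at most a fraction $1-c$ of any ball of radius $2^jr_i$. If $z\in\cZ$ and $z\le v$, where $v>0$ satisfies \eqref{harnack}, then $z$ is tempered.
\end{lem}
\begin{proof}
Put $T_i:=H_0^{1+i}v(o_j)$, so that $z\le T_i$ where $k(\cdot,o_j)\le i$. Choose an integer $L$ with $\theta^{-L}\ge2H_0$, and a large $i_0$ with $2L\sum_{i\ge i_0}r_i<1/4$. Suppose that $z(y_{i_0})>2T_{i_0}$ and $|y_{i_0}|=2^j$. Given $y_i$ with $z(y_i)>2T_i$, we apply Proposition~\ref{KS}(ii) $L$ times to $(z-T_i)^+$, and find $y_{i+1}$ with $|y_{i+1}-y_i|\le 2^{j+1}Lr_i$ and $z(y_{i+1})>2T_{i+1}$. Thus $z$ is unbounded in $A_j$, which is absurd. So $m_j(z)\le2T_{i_0}\le CH^{|j|}$.
\end{proof}

In a bounded uniform domain, and in a cone over a John domain, we have $k(x,o_j)\le C\log(C2^j/\dist(x,\partial\Omega))$ in $\Omega\cap A_j$, and the interior corkscrew condition allows $r_i=Ce^{-ci}$. If $\partial\omega$ is locally a $C^{0,\gamma}$ graph, the set in the lemma lies within vertical distance $C2^ji^{-\gamma/(1-\gamma)}$ of the boundary, so the lemma applies when $\gamma>1/2$.

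\section{Singular solutions in a conical domain}\label{sing}

The first three results of this section also hold with the roles of $0$ and $\infty$ exchanged, by the same proofs.

\begin{lem}\label{limit}
Let $\Psi>0$ be a tempered solution which vanishes on the boundary and tends to zero at infinity. Then, for every solution $u\ge0$ in $\Omega$,
\[
\lim_{j\to-\infty}\frac{u(o_j)}{\Psi(o_j)}=\inf_\Omega\frac u\Psi.
\]
\end{lem}
\begin{proof}
Let $a$ be the infimum and $w:=u-a\Psi\ge0$. If the assertion fails, then $w(o_j)\ge c\Psi(o_j)$ along a sequence $j\to-\infty$, for some $c>0$. By \eqref{harnack}, $w$ is a weight. By Lemma~\ref{carleson}, $m_j(\Psi)\le Cw(o_j)$ along the same sequence. Moreover, \eqref{inZ} gives
\[
(\Psi-sw)^+=((1+sa)\Psi-su)^+\in\cZ\quad\text{for }s\ge0.
\]
Proposition~\ref{key} yields $\Psi\le Cw$. Thus $u\ge(a+1/C)\Psi$, contrary to the definition of $a$.
\end{proof}

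\begin{cor}\label{unique}
Any two functions $\Psi,\Psi'$ as in Lemma~\ref{limit} are proportional. In a cone, such a function is homogeneous.
\end{cor}
\begin{proof}
Applying the lemma twice gives $\inf(\Psi/\Psi')\cdot\inf(\Psi'/\Psi)=1$, so the quotient is constant. In a cone we obtain $\Psi(tx)=c(t)\Psi(x)$. The function $c$ is continuous and multiplicative, hence a power.
\end{proof}

\begin{lem}\label{martin}
Suppose that $|o_j|$ is comparable to $2^j$ for $j\le0$. There is a tempered solution $\Psi>0$ which vanishes on the boundary, and for which $m_i(\Psi)$ is nonincreasing in $i$.
\end{lem}
\begin{proof}
Fix $j<0$, put $d:=\dist(o_j,\partial\Omega)\le|o_j|$, and let $B$ be the closed ball of radius $d/8$ about $o_j$. For a smooth domain $D$ with $B\subset D\subset\subset\Omega$, let $g_D$ solve \eqref{eq} in $D\setminus B$, with $g_D=1$ on $B$ and $g_D=0$ outside $D$. As $D$ increases to $\Omega$, these functions increase to a function $g\le1$, which is continuous in $\Omega$ and solves \eqref{eq} in $\Omega\setminus B$. It vanishes on the boundary in each annulus which misses $B$. The ball $B$ meets $\overline A_i$ only if $|i-j|\le C$. By the maximum principle for $g_D$, the sequence $m_i(g)$ is nonincreasing for $i>j+C$.

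A radial barrier shows that $c\le g\le1$ in $B_{d/2}(o_j)$. Therefore $g$ satisfies \eqref{harnack} in all of $\Omega$, with a larger $H_0$ independent of $j$. Now \eqref{recur} holds with $z=v=g$ and $G=H$ when $|i-j|>C$. It holds for the remaining $i$ after increasing $C_\delta$, since there $m_i(g)\le1\le Cg(o_i)$. The proof of Lemma~\ref{carleson} then gives
\[
m_i(g)\le Cg(o_i)\le CH^{|i|}g(o_0),
\]
uniformly in $j$. We conclude by applying Lemma~\ref{compact} to $g/g(o_0)$ as $j\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $\Psi^+$ be given by Lemma~\ref{martin}, and put $m:=\lim_{i\to\infty}m_i(\Psi^+)$. By Lemma~\ref{compact}, a subsequence of $\Psi^+(2^i\,\cdot)$ converges as $i\to\infty$ to a solution $u$ which vanishes on the boundary and has $m_j(u)=m$ for all $j$. Then $\sup u=m_0(u)$, so $m=0$ by Lemma~\ref{nomax}. By Corollary~\ref{unique}, $\Psi^+$ is homogeneous, necessarily of negative degree $-\alpha^+$. Exchanging $0$ and $\infty$ gives $\Psi^-$.

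A positive homogeneous solution which vanishes on the boundary is tempered, and its degree is not zero by Lemma~\ref{nomax}. By Corollary~\ref{unique} it is a multiple of $\Psi^+$ or $\Psi^-$.

Finally, let $v>0$ be a supersolution, homogeneous of degree $-\alpha$, with $\alpha>\alpha^+$. Then $v$ is a weight, and Proposition~\ref{key} applies to $z=\Psi^+$ with every $\ep>0$. This is absurd. The case $\alpha<\alpha^-$ is symmetric.
\end{proof}

\begin{remark}\label{neg}
If the boundary of $\co$ is negligible, every nonnegative tempered solution $u$ which vanishes on it is the sum of a constant and a homogeneous solution. Indeed, suppose that $w:=u-\inf u\not\equiv0$. If $\limsup w(o_j)>0$ at both ends, Proposition~\ref{key} with $z=1$ gives $1\le Cw$, which is false. So, by Lemma~\ref{carleson}, $w$ tends to zero at the origin or at infinity. By Corollary~\ref{unique}, $w$ is homogeneous, and in each of the two cases it is unique up to a factor.
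\end{remark}

\section{Proof of Theorem~\ref{class}}\label{secclass}

We first construct $u_{1,1}$. The function $h:=\max\{\Psi^+,\Psi^-\}$ vanishes on the boundary. Take the maximum of finitely many members of the associated family, subtract a small constant, and take the positive part. In this way we obtain subsolutions $h_l$ on $\co\cap\{2^{-l}\le|x|\le2^l\}$ such that $0\le h_l\le h$, $h_l\to h$ pointwise, and $h_l=0$ outside $\mathcal C_{\omega_l}$. Here $\omega_l\subset\subset\omega$ are smooth domains exhausting $\omega$.

Let $U_l$ solve \eqref{eq} in $\mathcal C_{\omega_l}\cap\{2^{-l}<|x|<2^l\}$ with boundary values $h_l$, and put $M_l:=\max\{1,m_0(U_l)\}$. For $|x|\ge1$ we have $h\le\Psi^-+1$, so comparison gives $U_l\le\Psi^-+M_l$ there. Likewise $U_l\le\Psi^++M_l$ for $|x|\le1$. Thus
\[
h_l\le U_l\le h+M_l.
\]
If $M_l\to\infty$ along a subsequence, Lemma~\ref{compact} applied to $U_l/M_l$ gives a solution $u\le1$ which vanishes on the boundary and has $m_0(u)=1$. This contradicts Lemma~\ref{nomax}. So $M_l$ is bounded, and Lemma~\ref{compact} gives a limit $u_{1,1}$ with $h\le u_{1,1}\le h+C$.

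For $ab>0$, put $u_{a,b}(x):=c\,u_{1,1}(x/\rho)$, where $c\rho^{\alpha^+}=a$ and $c\rho^{\alpha^-}=b$. Then $c=a^\kappa b^{1-\kappa}$, and \eqref{uab} holds. We also put $u_{a,0}:=a\Psi^+$ and $u_{0,b}:=b\Psi^-$.

\medskip

Now let $u\ge0$ be a tempered solution which vanishes on the boundary. Set $a:=\inf u/\Psi^+$ and $b:=\inf u/\Psi^-$. The function $u-a\Psi^+$ belongs to $\cZ$, is tempered, and is either zero or a weight. The same holds for $u-b\Psi^-$. Lemmas~\ref{carleson} and~\ref{limit} give
\begin{align*}
m_j(u-a\Psi^+)&=o(\Psi^+(o_j))\quad\text{as }j\to-\infty,\\
m_j(u-b\Psi^-)&=o(\Psi^-(o_j))\quad\text{as }j\to+\infty.
\end{align*}
Let $v:=u_{a',b'}$, where $a'\ge a$ and $b'\ge b$ are both positive. By \eqref{uab}, we have $m_j((u-v)^+)=o(v(o_j))$ at both ends. By \eqref{inZ}, Proposition~\ref{key} applies to $z=u-v$ with every $\ep>0$. Hence $u\le u_{a',b'}$.

If $ab=0$, we let $(a',b')\to(a,b)$ in \eqref{uab} and obtain $u\le\max\{a\Psi^+,b\Psi^-\}\le u$. If $ab>0$, then $0\le u_{a,b}-u\le C$, while $u(o_j)\to\infty$ at both ends. Proposition~\ref{key}, with $z=u_{a,b}-u$ and weight $u$, gives $u=u_{a,b}$. \qed

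\section{Classification of isolated boundary singularities}\label{secpic}

\begin{proof}[Proof of Theorem~\ref{picard}]
Let $u_0$ be given by Lemma~\ref{martin}. Since $\Omega$ is bounded, Lemma~\ref{limit} applies with $\Psi=u_0$. Put
\[
t:=\inf_\Omega\frac{u-c_0}{u_0},\qquad w:=u-c_0-tu_0,\qquad z:=u-c_1-tu_0.
\]
For $s\ge0$ we have $(z-su_0)^+=\big((u-c_1)^+-(t+s)u_0\big)^+\in\cZ$. Moreover $z^+$ is tempered, $z^+\le w$, and $w$ is zero or a weight. By Lemmas~\ref{carleson} and~\ref{limit},
\[
m_j(z^+)\le Cw(o_j)=o(u_0(o_j))\quad\text{as }j\to-\infty.
\]
Proposition~\ref{key} gives $z\le0$. Together with $w\ge0$, this is the required estimate. Uniqueness is the case $c_0=c_1=0$.
\end{proof}

\section{The critical growth for Bellman operators}\label{secsharp}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
We may assume $u>0$. We will show that
\begin{equation}\label{logconv}
u(x)^2\le u(2x)\,u(x/2).
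\end{equation}
This suffices. Indeed, the sequence $\log u(2^jx)$ is then convex, and it is at most $C(x)+|j|\log H$ by \eqref{harnack}. Hence $u(2^{\pm1}x)\le Hu(x)$ for all $x$. Since $u$ is bounded in $A_0$, it is tempered.

Fix $\nu>0$. For $s\ge0$ put $u_\pm(s,x):=u(2^{\pm\nu s}x)$, $v:=(u_+u_-)^{1/2}$ and $g:=D\log(u_+/u_-)$. Then
\[
\frac{D^2v}v=\frac12\sum_\pm\frac{D^2u_\pm}{u_\pm}-\frac14g\otimes g,\qquad
\frac{Dv}v=\frac12\sum_\pm\frac{Du_\pm}{u_\pm},\qquad
\frac{|\partial_sv|}v\le\frac\nu2|x||g|.
\]
Concavity, \eqref{ellip} and \eqref{homog} give $F(D^2v,Dv,x)\ge\frac\lambda4|g|^2v$. Therefore $V:=e^{\nu^2s/(4\lambda)}v$ satisfies
\begin{equation}\label{parab}
\partial_sV+|x|^2F(D^2V,DV,x)\ge0,\qquad V(0,\cdot)=u.
\end{equation}

We claim that $u\le V(s,\cdot)$ for all $s\ge0$. We use a barrier as in Tychonoff's uniqueness theorem for the heat equation. Write $t=\log|x|$, choose $K$ with $u\le e^{K(1+t^2)}$, and suppose that the claim holds at $s_0$. For a large $A$, independent of $s_0$, the function
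\[
B:=\exp\big((K+1+A(s-s_0))(1+t^2)\big)
\]
satisfies $\partial_sB+|x|^2\cL^-[B]>0$ for $s_0\le s\le s_0+1/A$. For $\ep>0$, the function $W:=V+\ep B$ thus satisfies the inequality in \eqref{parab} strictly, and $u\le W$ for $|t|\ge R$ if $R$ is large.

Let $\underline u$ belong to the family associated with $u$ in $\{|t|<R+1\}$. If $\underline u-W$ is positive somewhere, it attains its maximum at a point with $x\in\co$, $|t|<R$ and $s>s_0$. There $\partial_sW\le0$ and $F(D^2W,DW,x)\le0$, a contradiction. Taking the supremum over $\underline u$ and letting $\ep\to0$, we obtain the claim up to $s_0+1/A$, and so for all $s$. To get \eqref{logconv}, take $s=1/\nu$ and let $\nu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
We may assume $\ep\le1/4$. Put
\[
g(\ell):=\ell^{-\ep},\qquad w:=-g'=\ep\ell^{-1-\ep},\qquad \xi:=\frac{\ell^{2+\ep}}{\ep(2+\ep)},
\]
so that $\xi'=1/w$. Let $\omega\subset S^2$ be the spiral strip of points with longitude $\varphi=\ell\bmod2\pi$ and latitude $\vartheta=g(\ell)+\eta w(\ell)$, where $\ell>\ell_0$ and $|\eta|<\pi/2$. For large $\ell_0$ its turns are disjoint. With $t=\log|x|$, $\rho:=4\ep^{-1/2}$ and $s:=t-\rho\ell$, the triple $(\ell,\eta,s)$ gives coordinates on $\co$, in which
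\[
\partial_\ell=\partial_\varphi+\rho\partial_t+(g'+\eta w')\partial_\vartheta,\qquad w^{-1}\partial_\eta=\partial_\vartheta,\qquad\partial_s=\partial_t.
\]
The operator $L:=\partial_\ell^2+(w'/w)\partial_\ell+w^{-2}\partial_\eta^2+\partial_s^2$ is therefore uniformly elliptic in $(t,\varphi,\vartheta)$. Its coefficients are bounded, smooth and independent of $t$. So $F=-|x|^{-2}L$ satisfies \eqref{ellip}--\eqref{scaling}. For $\phi:=e^\xi\cos\eta$ and $h=h(\ell,s)$,
\[
L(\phi h)=\phi\Big(h_{\ell\ell}+\frac{2+w'}wh_\ell+h_{ss}\Big).
\]
It follows that $\underline u:=\phi\,(1-s^2-g(\ell)/g(\ell_0))^+$ is a subsolution if $\ell_0$ is large. It vanishes continuously on $\partial\co$. It is not tempered, as we see along the curve $\eta=s=0$.

Next put $Q:=\frac18\ell^\ep((|s|-1)^+)^2$, which is $C^1$ and piecewise $C^2$. Since $Q_\ell=\ep Q/\ell$, $Q_s^2=\frac12\ell^\ep Q$ and $Q_{ss}\ge0$,
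\[
L(\phi e^{-Q})\le\phi e^{-Q}Q\big(\ep^2\ell^{-2}Q+\ell^{-2}-\tfrac12\ell^\ep\big).
\]
The right side is nonpositive where $Q\le2\xi$, and at most $Q^2e^{-Q/2}\le3$ elsewhere. As $L(\eta^2)=2w^{-2}\ge3$, the function $\overline u:=\phi e^{-Q}+\pi^2/4-\eta^2$ is a supersolution, and $\overline u\ge\underline u$. If $\rho\ell\ge2(|t|+1)$, then $Q\ge\xi$. Otherwise $\xi\le C(1+|t|)^{2+\ep}$. Thus $\overline u\le C\exp(C|t|^{2+\ep})$.

Take smooth domains $D\subset\subset\co$ which exhaust $\co$, and replace $\underline u$ in $D$ by the solution with the same boundary values. The resulting subsolutions increase to a smooth solution $u$ with $\underline u\le u\le\overline u$. By construction, $u$ vanishes on the boundary.
\end{proof}

\section{Proof of Theorem~\ref{counter}}\label{seccounter}

We take $n=3$ until the last paragraph. Here $\mu=0$, so Proposition~\ref{KS} holds in all balls.

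\subsection{Strategy of proof}
The cone is a chain of ever thinner wedges which spirals out to the boundary of the octant $O:=(0,\infty)^3$. Inside each wedge one of the three linear operators is dominant. A source at the far end of the wedge acts on the earlier wedges like a source at its near end, at a distance from the origin which this operator determines. Because the dominant operator changes from wedge to wedge, the ratio of the two distances is always close to $\beta:=\sqrt{3/2}$. A source can thus be sent to infinity along the chain while the solution in the first wedge remains bounded.

\subsection{Construction of the cone}
Indices of the coordinate vectors $e_j$ are read modulo $3$. Let $\delta_j:=2^{-j}\delta_0$, where $\delta_0$ is a small absolute constant, and put
\[
p_j:=\beta^j\big(e_j+\delta_j^{10}(1,1,1)\big),\qquad j\ge0.
\]
For $j\ge1$, let $\Sigma_j$ be the closed planar sector spanned by $p_{j-1}$ and $p_j$, with the origin removed. In the triangle $O\cap\{x_1+x_2+x_3=1\}$, the rays through the $p_j$ visit the three medians in turn and move outward. Hence two of the sectors meet only if they are consecutive, and then only along their common ray.

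Let $T_j$ be the linear map sending $e_1,e_2,e_3$ to $p_{j-1},p_j,\beta^je_{j+1}/\sqrt3$. At stage $j$ we use the coordinates $y=T_j^{-1}x$ and, for a small $w_j>0$,
\[
(y_1,y_2)=e^t(\cos\varphi,\sin\varphi),\qquad\sigma:=y_1+y_2,\qquad\zeta:=y_3/(w_j\sigma).
\]
Define an open convex cone $W_j\supset\Sigma_j$ and a compact set $Z_j$ by
\begin{align*}
W_j&:=\{|y_3|<w_j\sigma,\ y_1>-w_j\sigma,\ y_2>-w_j\sigma\},\\
Z_j&:=\overline W_j\cap\{\varphi\ge\pi/2-\delta_j^4,\ |t|\le\delta_j\}.
\end{align*}
The $w_j\le\delta_j^{10}$ will be chosen successively. If each is small enough, the following hold.
\begin{itemize}
\item $\overline W_j\setminus\{0\}$ lies in $O$, and it misses $\overline W_i$ for $i\le j-2$ and $\Sigma_i$ for $i\ge j+2$.
\item $\overline W_j\cap\Sigma_{j+1}$ lies within angle $\delta_j^{10}$ of $p_j$, and $\overline W_j\cap\overline W_{j-1}$ lies within angle $2\delta_{j-1}^{10}$ of $p_{j-1}$.
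\end{itemize}
Put $\Omega_j:=W_1\cup\dots\cup W_j$ and $\Omega:=\bigcup_j\Omega_j\subset O$. Near a point of $O$, each of these sets is a union of at most two overlapping open convex sets. Hence each has an exterior cone at every boundary point.

Let $\cK_j$ be the set of nonnegative $u\in C(\R^3\setminus Z_j)$ which vanish outside $\Omega_j$, solve \eqref{eq0} in the connected set $\Omega_j\setminus Z_j$, are bounded near infinity, and have $u(p_0)=1$. This set is not empty: it contains a multiple of the function $g$ in the proof of Lemma~\ref{martin}, formed with a small ball about $p_j$. That function is continuous on $\partial\Omega_j$ by Proposition~\ref{KS}(ii). For compact $K\subset\R^3\setminus Z_j$, put
\[
N_j(K):=\sup\{u(x):u\in\cK_j,\ x\in K\}.
\]

We use two facts repeatedly. First, the comparison principle holds for bounded subsolutions and nonnegative supersolutions in unbounded subsets of $O$, since we may add $\ep(x_1+x_2+x_3)$ to the supersolution. Second, let $\Pi$ be the union of the planes containing the faces of the wedges in question. The Harnack inequality, applied in the intersection of a wedge with a ball, gives local bounds of the form
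\begin{equation}\label{poly}
u\le C'\dist(\cdot,\Pi)^{-N}.
\end{equation}
Proposition~\ref{KS}(i) with $q=1/(2N)$ turns these into local bounds for $u$. We call this the \emph{Carleson bound}. It shows in particular that $N_j(K)<\infty$.

\subsection{Passing through one wedge}
Fix $j\ge2$ and $w_1,\dots,w_{j-1}$. Write $w=w_j$, $\delta=\delta_j$ and $\gamma=\delta^4$. In this subsection $c,C,L$ are absolute constants, while $c',C',N$ may depend on $j$, the earlier widths and the region considered, but not on $w$ or $u$. We always take $w$ sufficiently small. Put
\[
S(\varphi):=\frac\pi2\int_0^\varphi\frac{d\psi}{\cos\psi+\sin\psi},\qquad d:=S(\pi/2)<3.
\]
Note that $1<S'<2$ in $W_j$.

Suppose that two points of $\Sigma_j$ are joined in $\Sigma_j$ by a path which, in the $(t,\varphi)$-plane, has length $l$ and keeps distance $\gamma$ from $Z_j$. By the Harnack inequality, for $u\in\cK_j$,
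\begin{equation}\label{chain}
\text{the values of $u$ at these points differ by a factor of at most }Ce^{Ll/w}.
\end{equation}
The following barriers are checked in the appendix.

\begin{lem}\label{barriers}
{\rm(i)} Let $0\le q\le1$ and $P_\pm:=(1-2\gamma)\big((1-q^2)S+q(\delta+\gamma\mp t)\big)$. Then $\Phi_\pm:=e^{P_\pm/w}\cos(\frac\pi2(1-\gamma)\zeta)$ are supersolutions in $W_j$, and the cosine is at least $\gamma$.

{\rm(ii)} Let $t_*\in\R$ and $P:=(1+2\gamma)S-L(\gamma^2+(t-t_*)^2)^{1/2}$. Then
\[
\Phi:=e^{P/w}\big(\cos(\tfrac\pi2(1+2\gamma)\zeta)+\gamma\big)
\]
is a subsolution in $W_j\cap\{|\zeta|<\zeta_0\}$, where $\zeta_0<1$ is the first positive zero of the last factor.
\end{lem}

\begin{prop}\label{focus}
If a compact set $K$ misses $Z_{j-1}$ and $\Sigma_j\cap\{|t|\le5\}$, then
\[
\limsup_{w\to0}N_j(K)\le N_{j-1}(K).
\]
\end{prop}
\begin{proof}
Let $u\in\cK_j$. Put $\varphi_*:=\pi/2-2\gamma$ and $Z':=\overline W_j\cap\{\varphi\ge\varphi_*,\ |t|\le\delta+\gamma\}$.

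\emph{Step 1. We show that}
\begin{equation}\label{gate}
u\le e^{(d+C\gamma)/w}\quad\text{on }W_j\cap\partial Z'.
\end{equation}
Let $a$ be the value of $u$ at $(t,\varphi,\zeta)=(t_*,\varphi_*,0)$, where $|t_*|\le1$. By \eqref{chain} and the Harnack inequality across the wedge, $u\ge c'ae^{-L|t-t_*|/w}$ on $\{\varphi=\varphi_*,\ |\zeta|\le\zeta_0\}$. On the other hand, $\Phi\le2$ where $\varphi=0$, where $|\zeta|=\zeta_0$, and where $|t|$ is large. By comparison,
\[
u\ge c'ae^{-(1+2\gamma)d/w}(\Phi-2)\quad\text{in }\{0<\varphi<\varphi_*,\ |\zeta|<\zeta_0\}.
\]
At the point $(t_*,2L\gamma,0)$ we have $P\ge L\gamma$, so $\Phi\ge3$. Also $u(e^{t_*}p_{j-1})\le C'$ by the Harnack inequality in $\Omega_{j-1}$, so \eqref{chain} gives $u\le C'e^{C\gamma/w}$ at the same point. Hence $a\le e^{(d+C\gamma)/w}$.

By \eqref{chain}, this bound extends to $\Sigma_j\cap\partial Z'$ with a larger $C$. Each $x\in W_j\cap\partial Z'$ is within $Cw|x|$ of that set, so the Carleson bound at scale $w|x|$ gives \eqref{gate}.

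\emph{Step 2. We show that}
\begin{equation}\label{small}
\begin{gathered}
u\le e^{C\gamma/w}\quad\text{outside the set}\\
X:=\overline W_j\cap\{|t|\le4\}\cap\big(\{|t|\le\tfrac32\delta\}\cup\{\varphi\ge\tfrac1{10}\delta^3\}\big).
\end{gathered}
\end{equation}
Put $J:=\sup_{\Omega_{j-1}}u<\infty$. We have $u\le J$ on $\partial W_j\setminus Z'$, and $P_\pm\ge d-q^2d-C\gamma$ on $Z'$. Comparison with $J$ plus a multiple of $\Phi_\pm$ gives, by \eqref{gate},
\begin{equation}\label{upper}
u\le J+\exp\big((q^2d+C\gamma+\min\{P_+,P_-\})/w\big)\quad\text{in }W_j\setminus Z'.
\end{equation}

By the maximum principle, $J$ is the supremum of $u$ over $\partial\Omega_{j-1}\cap W_j$. A point $x$ of this set lies within angle $C\delta^{10}$ of an edge of $O$. So $u=0$ on at least half of $B_{\gamma|x|}(x)$. In the doubled ball, \eqref{upper} with $q=0$ gives $u\le J+e^{C\gamma/w}$. Proposition~\ref{KS}(ii) yields $J\le\theta(J+e^{C\gamma/w})$, and so $J\le Ce^{C\gamma/w}$.

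Now \eqref{small} follows from \eqref{upper}. We take $q=1$ where $|t|>4$, and $q=\delta^2$ where $|t|>\frac32\delta$ and $\varphi<\frac1{10}\delta^3$. In the latter case $q^2=\gamma$ and $S\le\delta^3/5\le q(|t|-\delta-\gamma)$.

\emph{Step 3. We show that $u$ is locally bounded, uniformly as $w\to0$, outside the compact set}
\[
Y:=\Sigma_j\cap\{|t|\le5\}\cap\big(\{|t|\le\tfrac74\delta\}\cup\{\varphi\ge\tfrac1{20}\delta^3\}\big).
\]
On bounded parts of $\Omega_{j-1}$, the estimate \eqref{poly} holds independently of $w$, with $\Pi$ formed from $W_1,\dots,W_{j-1}$. A point $x\ne0$ outside $\Sigma_j$ has a neighborhood which misses $W_j$ for small $w$, and the Carleson bound applies there.

Let $x\in\Sigma_j\setminus Y$. The ball $B$ of radius $c\delta^3|x|$ about $x$ misses $X$. In $B$, the function $z:=(u-C'w^{-2N})^+$ vanishes outside $W_j\cup\{\dist(\cdot,\Pi)<w^2\}$. For small $w$, this set fills at most half of any ball of radius $Cw|x|$ in $B$. Iterating Proposition~\ref{KS}(ii), starting from \eqref{small}, we get
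\[
z\le e^{(C\delta^4-c\delta^3)/w}\le1\quad\text{in }\tfrac12B,
\]
because $\delta_0$ is small. Since $|W_j\cap B|\le C'w$, this and \eqref{poly} show that $\int_{\frac12B}u^{1/(2N)}\le C'$. By Proposition~\ref{KS}(i), $u\le C'$ in $\frac14B$. Finally, the maximum principle gives uniform bounds near the origin and near infinity.

\emph{Step 4.} Take a sequence $w\to0$ and corresponding functions $u_w\in\cK_j$. A subsequence converges locally uniformly in $\Omega_{j-1}$ to a solution $u$, which we extend by zero. Let $x\notin\Omega_{j-1}\cup Y$. For each small $r$, the function $u_w$ vanishes on a fixed fraction of $B_r(x)$ once $w$ is small. By Step 3 and Proposition~\ref{KS}(ii),
\[
\lim_{r\to0}\limsup_{w\to0}\sup_{B_r(x)}u_w=0.
\]
Thus $u$ is continuous outside $Y\cap\overline\Omega_{j-1}$, and $u_w\to u$ uniformly on $K$.

A point of $Y\cap\overline\Omega_{j-1}$ lies in $\overline W_{j-1}$, within angle $C\delta^{10}$ of $p_{j-1}$, and therefore has $|t|\le\frac74\delta$. The coordinates $t$ of stages $j-1$ and $j$ agree on the ray through $p_{j-1}$, so they differ by at most $C\delta^{10}$ at this point. As $\delta_{j-1}=2\delta$, the point lies in $Z_{j-1}$. Hence $u\in\cK_{j-1}$, and the proposition follows.
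\end{proof}

\subsection{Conclusion}
Fix $w_1$. By the Carleson bound and the maximum principle, $C_1:=\sup_{R\ge1}N_1(\{Rp_0\})$ is finite. Put $R_*:=C_1+2$. By Proposition~\ref{focus}, we can choose $w_2,w_3,\dots$ successively so that
\[
N_j(K)\le N_{j-1}(K)+2^{-j}
\]
for $K=\{R_*p_0\}$ and for $K=\overline B_R$, where $R$ is any positive integer with $R\le c\beta^j$.

Choose $u_j\in\cK_j$. These functions are eventually bounded on each ball, uniformly in $j$. A subsequence converges locally uniformly in $\Omega$ to a positive solution $u$ with
\[
u(p_0)=1,\qquad u(R_*p_0)\le C_1+1<R_*.
\]
Proposition~\ref{KS}(ii), applied to the $u_j$, shows that $u$ tends to zero at every point of $\partial\Omega$, including the origin. Since $x_1+x_2+x_3$ is a positive solution in $\Omega$, Theorem~\ref{exist} gives $\alpha^-\le-1$. So $\Psi^-(R_*p_0)\ge R_*\Psi^-(p_0)$, and $u$ is not a multiple of $\Psi^-$.

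For $n>3$, the same argument applies to $u(x_1,x_2,x_3)$ in the cone $\Omega\times\R^{n-3}$. \qed

\appendix
\section{Proof of Lemma~\ref{barriers}}

Up to a scalar factor and an error $O(\delta^{10})$, the columns of $T_j$ are $\sqrt2e_{j-1}$, $\sqrt3e_j$ and $e_{j+1}$. In the coordinates $y$, the equation is therefore $-\max_i\trace(B_iD^2u)=0$, where, up to errors $O(\delta^{10})$,
\[
B_1=\operatorname{diag}(1,1,1),\qquad B_2=\operatorname{diag}(\tfrac12,\tfrac23,3),\qquad B_3=\operatorname{diag}(\tfrac32,\tfrac13,2).
\]
In each of these diagonal matrices the third entry $b_3$ is the largest, and $b_3\ge1$.

Let $f\in C^2[-1,1]$, and let $P(t,\varphi)$ have bounded first and second derivatives. Since $w\sigma D\zeta=e_3+O(w)$ and $w^2\sigma^2D^2\zeta=O(w)$ in $W_j$,
\begin{equation}\label{hess}
w^2\sigma^2e^{-P/w}D^2\big(e^{P/w}f(\zeta)\big)=f\xi\xi^T+f''e_3e_3^T+f'(\xi e_3^T+e_3\xi^T)+O(w).
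\end{equation}
Here $\xi:=\sigma DP$ is orthogonal to $e_3$, and
\[
|\xi|^2=\frac{\pi^2}4\,\frac{P_t^2+P_\varphi^2}{(S')^2}.
\]
The term with $f'$ has zero trace against a diagonal matrix. In both parts of the lemma, $f$, $f'$, $f''$ and $\xi$ are bounded by absolute constants. The total error in the traces is thus at most $C\delta^{10}+C'w$, which is less than $\gamma^2=\delta^8$ for small $\delta_0$ and $w$.

(i) Here $f=\cos(\frac\pi2(1-\gamma)\zeta)\ge\sin(\frac\pi2\gamma)\ge\gamma$. Since $S'>1$ and $(1-q^2)^2+q^2\le1$, we have $|\xi|\le\frac\pi2(1-2\gamma)$. The trace of the main part of \eqref{hess} against each diagonal matrix is at most
\[
b_3\big(f|\xi|^2+f''\big)\le\frac{\pi^2}4b_3f\big((1-2\gamma)^2-(1-\gamma)^2\big)\le-\gamma^2.
\]
So $\Phi_\pm$ are supersolutions.

(ii) Here $f=\cos(\nu\zeta)+\gamma$ with $\nu=\frac\pi2(1+2\gamma)$. We have $\nu\zeta_0=\frac\pi2+\arcsin\gamma\le\frac\pi2(1+\gamma)$, so $\zeta_0<1$. Also $|\xi|\ge\nu$. Where $f\ge0$, the trace of the main part of \eqref{hess} against the identity is
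\[
f|\xi|^2+f''\ge\nu^2f-\nu^2(f-\gamma)=\nu^2\gamma>\gamma^2.
\]
So $\trace(B_1D^2\Phi)>0$, and $\Phi$ is a subsolution. \qed

\end{document}
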